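\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\wcol}{wcol}

\title{On cheap separators in graphs of polynomial expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvořák proved that an $n$-vertex graph of polynomial expansion with costs on its vertices has a balanced separator
that carries at most a $1/t$ fraction of the total cost, not counting a few outliers. For fixed $t$, he bounded the number of outliers
by $O(\log\ldots\log n)$, with any fixed number of logarithms. We give a short elementary proof of this theorem.
Our bound on the number of outliers is polynomial in $t$ and independent of $n$, and so it also confirms a conjecture of Dvořák.
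\end{abstract}

A set $C$ of vertices of an $n$-vertex graph $G$ is a \emph{balanced separator} if no component of $G-C$ has more than
$\tfrac{2}{3}n$ vertices. Balanced separators of size $O(n^{1-\varepsilon})$, for a fixed $\varepsilon>0$, are called \emph{strongly sublinear}.
They exist in planar graphs~\cite{lt}, in all proper minor-closed classes~\cite{ast}, and in various classes of geometric origin~\cite{mttv}.

What these classes share is that their shallow minors are sparse. A \emph{depth-$\ell$ minor} of $G$ arises by contracting disjoint connected
subgraphs of radius at most $\ell$ and deleting vertices and edges. We say that $G$ has \emph{expansion bounded by} a function $p$ if
$|E(H)|\le p(\ell)|V(H)|$ for every $\ell\ge 0$ and every depth-$\ell$ minor $H$ of $G$. A class has \emph{polynomial expansion} if a single polynomial $p$
works for all its members. Such classes have strongly sublinear separators by a theorem of Plotkin, Rao, and Smith~\cite{prs},
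and Dvořák and Norin~\cite{dn} proved the converse for hereditary classes.

This note concerns separators whose vertices have to be paid for. A \emph{cost assignment} is a function $\rho:V(G)\to\mathbb{R}_0^+$.
We write $\rho(X)$ for the sum of $\rho$ over a set $X$ of vertices, and $\rho(G)$ for $\rho(V(G))$.
A cheap separator need not exist: if the center of a star has half of the total cost and the leaves share the rest equally,
then every balanced separator costs a constant fraction of the total. One therefore allows a few vertices to be taken for free.
Following~\cite{weighted}, a set $C$ is \emph{$(\rho/t)$-cheap with $q$ outliers} if $\rho(C\setminus Z)\le\rho(G)/t$ for some
$Z\subseteq C$ with $|Z|\le q$.

\begin{conjecture}[Dvořák~\cite{classes,weighted}]\label{conj}
Given a polynomial $p$ and an integer $t\ge 1$, there is a number $q$ such that every graph with expansion bounded by $p$ has,
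for every cost assignment $\rho$, a balanced separator that is $(\rho/t)$-cheap with $q$ outliers.
\end{conjecture}

This would follow from Dvořák's conjecture~\cite{fragile} that classes of polynomial expansion are fractionally treewidth-fragile
(see~\cite{munaro} for a recent discussion), which we do not address here.
Dvořák~\cite{classes} first showed that a number of outliers polynomial in $t\log n$ suffices. In~\cite{weighted} he reduced the dependence
on $n$ to an iterated logarithm, defined by $\log^{(0)}n=n$ and $\log^{(a+1)}n=\log_2\max(2,\log^{(a)}n)$.
One of his bounds involves the \emph{weak coloring number} $\wcol_r(G)$. This is the least $k$ for which $V(G)$ can be linearly ordered so that,
for each vertex $v$, at most $k$ vertices $u$ are the smallest vertex of some $v$--$u$ path of length at most $r$.

\begin{theorem}[Dvořák~\cite{weighted}]\label{thm-old}
Given a polynomial $p$ and an integer $a\ge 0$, there is a polynomial $q$ with the following property. If an $n$-vertex graph $G$ has expansion
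bounded by $p$, $\rho$ is a cost assignment, and $t\ge 1$ is an integer, then $G$ has a balanced separator that is $(\rho/t)$-cheap with
$$q(t)\wcol^5_{q(t)}(G)\log^{(a)}n$$
outliers, and also one that is $(\rho/t)$-cheap with $\exp(q(t))\log^{(a)}n$ outliers.
\end{theorem}

We are not aware of another proof of Theorem~\ref{thm-old}, or of an improvement on it. We give a simpler proof, in which the factors
$\wcol^5_{q(t)}(G)$ and $\log^{(a)}n$ never arise. As in~\cite{weighted}, the balance may be measured by a \emph{weight assignment}
$w:V(G)\to\mathbb{R}_0^+$, unrelated to $\rho$ and extended to sets in the same way. A set $X\subseteq V(G)$ is \emph{heavy} if $w(X)>w(G)/2$,
and $C\subseteq V(G)$ is a \emph{$w$-halving separator} if no component of $G-C$ is heavy.

\begin{theorem}\label{thm-main}
Given a polynomial $p$, there is a polynomial $q:\mathbb{N}\to\mathbb{N}$ with the following property. If a graph $G$ has expansion bounded by $p$,
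$w$ and $\rho$ are a weight and a cost assignment, and $t\ge 1$ is an integer, then $G$ has a $w$-halving separator that is
$(\rho/t)$-cheap with $q(t)$ outliers.
\end{theorem}

For unit weights, a $w$-halving separator is balanced, and so Theorem~\ref{thm-main} proves Conjecture~\ref{conj}.
It also implies both bounds of Theorem~\ref{thm-old} for all $a$ at once, because $\wcol_r(G)\ge 1$, $\log^{(a)}n\ge 1$, and $q(t)\le\exp(q(t))$.
An example in~\cite{weighted} shows that $q$ must grow at least linearly.

The applications given in~\cite{weighted} improve accordingly. The reduction used there for distance-$r$ separators treats Theorem~\ref{thm-old} as a black box,
and so for fixed $r$ it now deletes a number of vertices polynomial in $t$. For edge separators we get the following.

\begin{corollary}\label{cor-edge}
Let $p$, $q$, $G$, and $t$ be as in Theorem~\ref{thm-main}, where $q(t)\ge 1$. There are a set $Z$ of at most $4q(t)$ vertices and a set $F$ of at most
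$2|E(G)|/t$ edges such that each component of $G-Z-F$ has at most $\tfrac{2}{3}|V(G-Z)|$ vertices.
\end{corollary}

Indeed, if $n=|V(G)|\le 4q(t)$, take $Z=V(G)$. Otherwise use unit weights and $\rho(v)=\deg v$, let $Z$ be the set of outliers, and let $F$ consist of the edges
of $G-Z$ incident with the other vertices of the separator. Each remaining component has at most $n/2\le\tfrac{2}{3}(n-|Z|)$ vertices.

Our proof follows the scheme of Alon, Seymour, and Thomas~\cite{ast} and of Plotkin, Rao, and Smith~\cite{prs}: a heavy set $R$ is shrunk while
its boundary is kept inside the union of a clique model and a cheap set. The version with costs is due to Dvořák~\cite{classes},
who already starts each new bag of the model at a most expensive remaining vertex. Phrasing the argument as an extremal choice goes back to~\cite{ast},
and balls around existing bags are also grown in the recent work of Conroy, Le, and Spalding-Jamieson~\cite{cls}.

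In~\cite{classes,weighted}, the depth of the model is fixed in advance and grows with $\log n$. In~\cite{weighted}, the vertices that are too expensive
for this depth are then separated recursively, in an auxiliary graph built from a weak coloring order. Our change is to let the depth vary.
With the total cost scaled to $1$, we use depth about $t\log(1/\mu)$, where $\mu$ is the largest cost currently in $R$. This is enough because every
bag costs at least $\mu$, and so a ball around it acquires a cheap boundary within this distance. Moreover, a new bag costs only $\mu$ times a polynomial
in $t\log(1/\mu)$, which is negligible once $\mu$ is below a threshold depending only on $p$ and $t$. The outliers are simply the vertices above the threshold.
No recursion, auxiliary graph, or coloring number is needed, and the proof uses no outside result.

\section{Balls, clique models, and expansion}

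For $X\subseteq V(G)$, let $N_G(X)$ be the set of vertices outside $X$ that are adjacent to a vertex of $X$.
The \emph{ball of radius $i$ around $X$} consists of the vertices at distance at most $i$ from $X$.
We begin with the standard ball-growing argument; see, for example,~\cite{awerbuch,prs}.

\begin{lemma}\label{lemma-ball}
Let $t\ge 1$ be an integer, let $\rho$ be a cost assignment for a graph $H$ with $\rho(H)\le 1$, and let $S\subseteq V(H)$ have positive cost.
Then some ball $X$ around $S$ of radius at most $t\log_2(1/\rho(S))$ satisfies $\rho(N_H(X))<\rho(X)/t$.
\end{lemma}
\begin{proof}
Let $X_i$ be the ball of radius $i$ around $S$, so that $X_{i+1}=X_i\cup N_H(X_i)$. The inequality $\rho(N_H(X_i))<\rho(X_i)/t$ holds once the balls stop growing.
For the least $i$ for which it holds, we have
$1\ge\rho(X_i)\ge(1+1/t)^i\rho(S)\ge 2^{i/t}\rho(S)$.
\end{proof}

A \emph{clique model of depth $\ell$} is a possibly empty sequence of disjoint sets of vertices, called \emph{bags}, such that each bag induces a connected
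subgraph of radius at most $\ell$ and every two bags are joined by an edge. Let $\omega_\ell(G)$ be the largest number of bags of such a model in $G$.
To an integer $t\ge 1$ and a cost $x\in(0,1]$ we assign the depth
$$\ell_t(x)=\lceil 2t\log_2(2/x)\rceil,$$
a positive integer that is non-increasing in $x$. We say that a vertex $v$ is \emph{$t$-small} in $G$ if $0<\rho(v)\le 1$ and
\begin{equation}\label{eq-small}
\rho(v)\,\ell\,\omega^3_\ell(G)\le 1/t\qquad\text{for }\ell=\ell_t(\rho(v)).
\end{equation}
Polynomial expansion enters the proof only through the next estimate.

\begin{lemma}\label{lemma-small}
Given a polynomial $p$, there is a polynomial $q_0$ with $q_0(t)$ a positive integer for all integers $t\ge 1$, such that in a graph $G$ with expansion bounded by $p$,
every vertex $v$ with $0<\rho(v)\le 1/q_0(t)$ is $t$-small.
\end{lemma}
\begin{proof}
A clique on $h$ vertices has $h(h-1)/2$ edges, so $\omega_\ell(G)\le 2p(\ell)+1$. Hence there are positive integers $c$ and $k$, depending only on $p$, such that
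$\ell\,\omega^3_\ell(G)\le c\ell^k$ for all $\ell\ge 1$. Let $x=\rho(v)\in(0,1]$ and $\ell=\ell_t(x)\le 3t\log_2(2/x)$. Since $\sqrt{x}\log_2^k(2/x)$ is bounded on $(0,1]$,
$$t\,x\,\ell\,\omega^3_\ell(G)\le 3^kc\,t^{k+1}x\log_2^k(2/x)\le c't^{k+1}\sqrt{x}$$
for a positive integer $c'$ depending only on $p$. We can thus take $q_0(t)=(c't^{k+1})^2$.
\end{proof}

\section{Separators with boundedly many outliers}

The key result is that no outliers are needed when all vertices are small.

\begin{theorem}\label{thm-key}
Let $t\ge 1$ be an integer, and let $w$ and $\rho$ be a weight and a cost assignment for a graph $G$ with $\rho(G)\le 1$.
If every vertex is $t$-small in $G$, then $G$ has a $w$-halving separator of cost at most $5/t$.
\end{theorem}
\begin{proof}
Suppose not. Then $w(G)>0$, as otherwise the empty set would do. We write $N$ for $N_G$, and note that any two heavy sets intersect.

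A \emph{configuration} consists of a heavy set $R$ and sets $S_1,\ldots,S_h\subseteq V(G)\setminus R$, where $h\ge 0$, such that for $\mu=\max_{u\in R}\rho(u)$,
\begin{itemize}
\item[(i)] $S_1,\ldots,S_h$ is a clique model of depth $\ell_t(\mu)$, and
\item[(ii)] $\mu\le\rho(S_j)\le\frac{1}{tj^2}$ for $j=1,\ldots,h$.
\end{itemize}
Both conditions survive replacing $R$ by a heavy subset, since $\mu$ cannot increase. They also survive discarding a bag, since the indices of the other bags cannot increase.
With $K=S_1\cup\dots\cup S_h$, choose a configuration that minimizes
$$\Phi=t\rho(N(R)\setminus K)+2\rho(R)+\rho(K).$$
The configuration with $R=V(G)$ and $h=0$ shows that $\Phi\le 2$. By (ii) we have $\rho(K)\le\sum_{j\ge 1}\frac{1}{tj^2}\le 2/t$, and so $\rho(N(R))\le 4/t$. This has the following consequence.
\begin{itemize}
\item[($*$)] If $Y\subseteq R$ and $\rho(Y)\le 1/t$, then $G[R\setminus Y]$ has a heavy component.
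\end{itemize}
Indeed, $N(R)\cup Y$ costs at most $5/t$, so its deletion leaves a heavy component. This component meets $R$ and avoids $N(R)$, and hence it lies in $R\setminus Y$.

Fix $v\in R$ with $\rho(v)=\mu$, and let $\ell=\ell_t(\mu)$. We show that $v$ is close to every bag, and then use this to add a bag.

\begin{itemize}
\item[(a)] \emph{If $S$ is one of the sets $\{v\},S_1,\ldots,S_h$, then the vertices of $R$ at distance at most $\ell/2$ from $S$ in $G[R\cup S]$ form a heavy set.}

Since $\rho(S)\ge\mu$, Lemma~\ref{lemma-ball} gives a ball $X$ around $S$ in $G[R\cup S]$, of radius at most $\ell/2$, such that the set $Y=N(X)\cap R$ satisfies
$\rho(Y)<\rho(X)/t\le 1/t$. Let $R'=R\setminus(X\cup Y)$. No edge joins $X$ to $R'$, so by ($*$) either $X\cap R$ or $R'$ is heavy. In the first case we are done.

In the second case, $R'$ and the bags other than $S$ form a configuration, whose bags have union $K'=K\setminus S$.
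As $N(R')$ avoids $X\supseteq S$, we have
$$N(R')\setminus K'\subseteq(N(R)\setminus K)\cup Y.$$
Thus the first term of $\Phi$ grows by at most $t\rho(Y)$. The sum of the other two terms drops by at least $\rho(X)>t\rho(Y)$, because every vertex of $X$ has left $R\cup K$.
This contradicts the minimality of $\Phi$.

\item[(b)] For each $j\le h$, the heavy sets that (a) provides for $\{v\}$ and for $S_j$ intersect. Hence there is a path of length at most $\ell$ from $v$ to $S_j$
with all vertices but the last in $R$. Let $S_{h+1}\subseteq R$ consist of $v$ and the vertices of these $h$ paths other than their last ones.
Then $S_1,\ldots,S_{h+1}$ is a clique model of depth $\ell$, and so $h+1\le\omega_\ell(G)$. Furthermore, $S_{h+1}$ has at most $(h+1)\ell$ vertices, each of cost at most $\mu$.
By (\ref{eq-small}) applied to $v$,
$$\mu\le\rho(S_{h+1})\le(h+1)\ell\mu\le\frac{\mu\,\ell\,\omega^3_\ell(G)}{(h+1)^2}\le\frac{1}{t(h+1)^2}.$$
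In particular, $R\setminus S_{h+1}$ is heavy by ($*$), and it forms a configuration with $S_1,\ldots,S_{h+1}$.
Moving $S_{h+1}$ from $R$ to $K$ adds no vertex to $N(R)\setminus K$, and it lowers $2\rho(R)+\rho(K)$ by $\rho(S_{h+1})>0$.
\end{itemize}
So (b) yields a configuration with smaller $\Phi$, a contradiction.
\end{proof}

It remains to set aside the vertices that are not small.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $q(t)=q_0(5t)$, with $q_0$ from Lemma~\ref{lemma-small}. If $\rho(G)=0$, then $V(G)$ is the required separator, so we may scale $\rho$ to have $\rho(G)=1$.
Let $Z$ be the set of vertices of cost greater than $1/q(t)$, so that $|Z|\le q(t)$, and let $Z_0$ be the set of vertices of cost $0$.
The graph $G'=G-(Z\cup Z_0)$ has expansion bounded by $p$, and by Lemma~\ref{lemma-small} all its vertices are $5t$-small in $G'$.
Theorem~\ref{thm-key}, applied to $G'$ with $5t$ in place of $t$, gives a set $C$ with $\rho(C)\le 1/t$ such that each component of $G'-C$ has weight at most
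$w(G')/2\le w(G)/2$. Hence $C\cup Z_0\cup Z$ is a $w$-halving separator in $G$, and it is $(\rho/t)$-cheap with the vertices of $Z$ as outliers.
\end{proof}

Finally, note that the argument needs much less than polynomial expansion. Suppose only that $\omega_\ell(G)\le f(\ell)$ for all $\ell$, where $\log f(\ell)=o(\ell)$.
For fixed $t$ and $\ell=\ell_t(x)$, the quantity $x\ell f^3(\ell)$ still tends to $0$ as $x\to 0$. Thus the same proof bounds the number of outliers by a function of $f$ and $t$ alone.
This fails for exponential $f$, as $3$-regular expanders with unit weights and costs show.

\end{document}
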